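\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\def\re{{\mathbb R}}
\def\la{\lambda}
\def\ga{\gamma}
\def\ep{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Jacobian cocycles of magnetic flows]{Jacobian cocycles and the Anosov splitting of magnetic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi$ be an Anosov magnetic flow on a closed manifold of any dimension, with exact magnetic form $\Omega$. We show that if $E^u\oplus E^s$ is Lipschitz on some set of positive measure, then $\Omega=0$. On a Riemannian surface with non-exact $\Omega$, the same hypothesis forces the curvature and the magnetic intensity to be constant. On a three-manifold, $E^u\oplus E^s$ is $C^1$ only if $\Omega=0$, with no exactness assumption. The proofs use the cocycle obtained by differentiating the unstable Jacobian along a deformation of the system. Its covariance with the deformation is minus a sum of squares. We also show that the unstable Jacobians of the closed orbits determine the system once its conformal class, volume and cohomology class are given.
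\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected manifold of dimension $n\ge2$, with a Riemannian or Finsler metric $F$ and a closed 2-form $\Omega$, both smooth. Let $\pi:\Sigma\to M$ be the unit cosphere bundle and $\alpha$ its tautological 1-form, and put
\[\omega=d\alpha-\pi^*\Omega .\]
The {\it magnetic flow} $\phi$ of $(F,\Omega)$ is generated by the vector field $X$ with $i_X\omega=0$ and $\alpha(X)=1$. We write $v=d\pi(X)$ for the velocity. The flow preserves the probability measure $\mu$ proportional to $\alpha\wedge(d\alpha)^{n-1}$, and for $\Omega=0$ it is the geodesic flow. Throughout, $\phi$ is {\it Anosov}, with splitting $T\Sigma=\re X\oplus E^u\oplus E^s$.

For a geodesic flow the bundle $E^u\oplus E^s=\ker\alpha$ is smooth. We are interested in how much of this regularity survives a magnetic field. For volume preserving Anosov flows in dimension three, P. Foulon and B. Hasselblatt \cite{FH} proved that $E^u\oplus E^s$ is Lipschitz exactly when their longitudinal KAM-cocycle is a coboundary; see \cite{FFH} for uniformly quasiconformal flows in higher dimension. N. Dairbekov and G. Paternain \cite[Theorem A]{DP1} showed that on an oriented Riemannian surface this happens only if $\Omega=0$, or if the curvature and the magnetic intensity are both constant.

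Less is known for $n\ge3$. If $\Omega$ is exact and {\it each} of the bundles $E^u$ and $E^s$ is $C^1$, then $\Omega=0$. This was proved in \cite{P2} for Riemannian metrics and in \cite[Theorem C]{DP2} for Finsler metrics, using U. Hamenst\"adt's work on invariant 2-forms \cite{H}. That hypothesis is restrictive even for geodesic flows. In the non-exact case, W. Merry and G. Paternain \cite{MP} excluded smoothness of $E^u\oplus E^s$ on manifolds that admit negative curvature, assuming $C^1$ weak bundles for odd $n$ and $1/2$-pinching for even $n$. Our results assume no pinching and no regularity of the individual bundles.

We shall use a cocycle that is available in every dimension. Let
\[f=G(x)+\theta_x(v),\]
where $G$ is a smooth function and $\theta$ is a smooth 1-form on $M$. A closed orbit $\ga$ of $\phi$ continues to a closed orbit $\ga_\ep$ of the pair $((1+\ep G)F,\ \Omega-\ep\,d\theta)$. Let $J(\ga_\ep)$ be its {\it unstable Jacobian}, the product of the moduli of the expanding eigenvalues of its Poincar\'e map. There is a H\"older function $\kappa_f$ on $\Sigma$, unique up to coboundaries, such that for all $\ga$
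\begin{equation}\label{periods}
\int_\ga\kappa_f\,dt=\frac{d}{d\ep}\Big|_{\ep=0}\log J(\ga_\ep).
\end{equation}
We call $\kappa:=\kappa_1$ the {\it Jacobian cocycle}. It records how the instability of the orbits changes with the speed of the particle. For H\"older functions $h,k$ we write $\bar h=\int h\,d\mu$, $S_Th=\int_0^Th\circ\phi_t\,dt$ and
\[\Cov(h,k)=\lim_{T\to\infty}\frac1T\int_\Sigma S_T(h-\bar h)\,S_T(k-\bar k)\,d\mu .\]

Finally we define the {\it action density} $a$ in two cases. If $\Omega=d\theta_0$, let $a=1-\theta_0(v)$. If $M$ is an oriented Riemannian surface with curvature $K$ and area form $\Omega_a$, write $\Omega=\la\Omega_a=-kK\Omega_a+d\theta_0$ with $k\in\re$, and let $a=1-k\la-\theta_0(v)$.

\medskip

\noindent{\bf Theorem A.} {\it Suppose that the magnetic flow of $(F,\Omega)$ is Anosov.
\begin{enumerate}
\item Let $\Omega$ be exact and $n\ge2$ arbitrary. Then the restriction of $E^u\oplus E^s$ to some set of positive measure is Lipschitz if and only if $\Omega=0$.
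\item Let $M$ be an oriented Riemannian surface and $\Omega$ non-exact. Then the restriction of $E^u\oplus E^s$ to some set of positive measure is Lipschitz if and only if $K$ and $\la$ are constant.
\item Let $n=3$ and $\Omega$ be arbitrary. Then $E^u\oplus E^s$ is $C^1$ if and only if $\Omega=0$.
\end{enumerate}
In cases $(1)$ and $(2)$ one always has $\Cov(\kappa,a)\ge0$. The stated conditions hold if and only if $\kappa$ is a coboundary, and if and only if $\Cov(\kappa,a)=0$.}

\medskip

Items (1) and (2) contain \cite[Theorem A]{DP1} and \cite[Theorem C]{DP2}. They show that outside the rigid cases $E^u\oplus E^s$ is differentiable at almost no point, and has bounded variation on no open set. Indeed, either kind of regularity would make it Lipschitz on a set of positive measure \cite{Fe}. They also reduce the obstruction to one number. In the exact Riemannian case that number is
\begin{equation}\label{angle}
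\Cov(\kappa,a)=\int_\Sigma\tan^2\delta\,d\mu ,
\end{equation}
where $\delta$ is the angle between $v$ and the normal to the hyperplane $d\pi(E^s)$.

Exactness cannot be dropped from (1): small multiples of the K\"ahler form on a complex hyperbolic manifold give Anosov flows with analytic splitting (see \cite{MP}). We do not determine here whether these are the only exceptions for $n\ge4$.

Theorem A rests on the following identity, in which $\Omega$ and $n$ are arbitrary.

\medskip

\noindent{\bf Theorem B.} {\it Suppose that the magnetic flow of $(F,\Omega)$ is Anosov, and let $f=G(x)+\theta_x(v)$ with $\bar G=0$. Then
\[-\Cov(\kappa_f,f)=(n-1)\int_\Sigma G^2\,d\mu+\int_\Sigma|W|^2\,d\mu ,\]
where $W$ is the vertical vector field defined in $(\ref{split})$. The right-hand side is zero only if $G=0$ and $d\theta=0$. In particular, $G=0$ and $d\theta=0$ as soon as one of $f$ and $\kappa_f$ is a coboundary.}

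\medskip

The case in which $f$ is a coboundary was treated with Pestov identities in \cite{DP1,DP2}. The case in which $\kappa_f$ is a coboundary is the one we need, and there no smooth solution of a transport equation is given. We work instead with the vector field provided by structural stability, and we compute the response of the Liouville measure in two ways. The same argument allows a potential.

\medskip

\noindent{\bf Corollary.} {\it Let $M$ be Riemannian, $\Omega$ exact, $U\in C^\infty(M)$ and $E>\max U$. Suppose that the Hamiltonian flow of $\frac12|p|^2+U(x)$, for the symplectic form twisted by $\Omega$, is Anosov on the level $E$. Then its bundle $E^u\oplus E^s$ is Lipschitz on some set of positive measure if and only if $U$ is constant and $\Omega=0$.}

\medskip

Theorem B is an infinitesimal rigidity statement, and it has a global counterpart. We say that two Anosov magnetic flows over $M$ have {\it the same marked Jacobians} if there is a bijection between their prime closed orbits that preserves $J$ and the free homotopy class in $M$. By the volume of $F$ we mean that of $\alpha\wedge(d\alpha)^{n-1}$.

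\medskip

\noindent{\bf Theorem C.} {\it Let $F_1$ and $F_2$ be conformal. Suppose that the magnetic flows of $(F_1,\Omega_1)$ and $(F_2,\Omega_2)$ are Anosov and have the same marked Jacobians. If $[\Omega_1]=[\Omega_2]$ and the volumes agree, then $F_1=F_2$ and $\Omega_1=\Omega_2$. If both forms are exact, then without any hypothesis on the volumes $(F_2,\Omega_2)=(cF_1,c\,\Omega_1)$ for some $c>0$.}

\medskip

Thus a non-zero exact field never has the same marked Jacobians on two different Anosov energy levels. The proof adapts A. Katok's argument for conformal metrics \cite{K}, which was applied to the action spectrum of exact magnetic systems in \cite{BMR}. Marked Jacobians of geodesic flows near hyperbolic metrics are studied in \cite{BEHLW}, and smooth orbit equivalences of magnetic flows on surfaces in \cite{E}.

\section{Preliminaries}

Let $V=\ker d\pi$, $E^{0s}=\re X\oplus E^s$ and $E^{0u}=\re X\oplus E^u$. The form $\omega$ vanishes on each of these three bundles. By \cite{PP1,P1}, the Anosov property implies
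\begin{equation}\label{trans}
T\Sigma=V\oplus E^{0s}=V\oplus E^{0u}.
\end{equation}
Let $F^*$ be the dual norm, so that $v=\partial F^*/\partial p$. For $W=\sum w_i\,\partial/\partial p_i\in V$ put $|W|^2=\sum F^*_{p_ip_j}w_iw_j$. This form is positive definite on $V$. If $W$ is a section of $V$ that is differentiable along the flow, then $d\pi(L_XW)=-F^*_{pp}w$. Since $d\alpha=dp\wedge dx$, we get
\begin{equation}\label{twist}
\omega(L_XW,W)=|W|^2 .
\end{equation}

Call a form {\it semibasic} if its contraction with every vertical vector is zero. For example, $\alpha$ is semibasic. Since $V$ has rank $n-1$ and $d\alpha$ vanishes on $V\times V$, a top degree product of semibasic forms with fewer than $n-1$ factors $d\alpha$ is zero. Hence, for any 1-form $\theta$ on $M$, Stokes' theorem gives
\[\int_\Sigma\pi^*\theta\wedge(d\alpha)^{n-1}=\int_\Sigma\pi^*d\theta\wedge\alpha\wedge(d\alpha)^{n-2}=0.\]
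In other words,
\begin{equation}\label{mean}
\int_\Sigma\theta(v)\,d\mu=0 .
\end{equation}

We shall use the ergodicity of $\mu$ and the following facts about volume preserving Anosov flows.

\smallskip

(F1) A H\"older function $h$ is a coboundary, that is, $S_Th=b\circ\phi_T-b$ with $b$ continuous, if and only if its integrals over all closed orbits vanish. It is enough that this identity hold almost everywhere with $b$ measurable \cite{L,W}.

\smallskip

(F2) Let $X_\ep$ be a smooth family of vector fields with $X_0=X$ and flows $\phi^\ep$. For small $\ep$ there are homeomorphisms $h_\ep$ and positive functions $r_\ep$, with $h_0=\mathrm{id}$ and $r_0=1$, such that
\begin{equation}\label{conj}
h_\ep(\phi_tz)=\phi^\ep_{S_tr_\ep(z)}(h_\ep z).
\end{equation}
The maps $h_\ep$, $r_\ep$ and $E^{0u}_\ep\circ h_\ep$ are $C^1$ in $\ep$, with values in spaces of H\"older maps \cite{LMM,C}; see also \cite{R}.

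\smallskip

(F3) Fix a Riemannian metric on $\Sigma$. Let $u$ be the derivative at $t=0$ of the logarithm of the Jacobian of $d\phi_t$ on $E^{0u}/\re X$. Then $\bar u>0$, and $\mu$ is the equilibrium state of $-u$, which has zero pressure \cite{BR}. If $j_\ep$ is a $C^1$ curve of H\"older functions with $j_0=u$, and $\nu_\ep$ is the equilibrium state of $-j_\ep$, then for H\"older $h$ \cite{PaPo}
\[\frac{d}{d\ep}\Big|_{0}\int h\,d\nu_\ep=-\Cov\big(\partial_\ep|_0\,j_\ep,\,h\big).\]

\smallskip

(F4) For continuous $h$, with the sum taken over prime closed orbits \cite{Pa,PaPo},
\[\lim_{t\downarrow1}\,(t-1)\sum_\ga J(\ga)^{-t}\int_\ga h=\bar h/\bar u .\]

\smallskip

Now fix $f=G(x)+\theta_x(v)$ and put
\[\vartheta=G\alpha+\pi^*\theta,\qquad \omega_\ep=\omega+\ep\,d\vartheta .\]
Define $X_\ep$ by $i_{X_\ep}\omega_\ep=0$ and $\alpha(X_\ep)=1$. Up to a time change and the rescaling $p\mapsto(1+\ep G)p$, it generates the magnetic flow of $((1+\ep G)F,\Omega-\ep\,d\theta)$. The form $\omega_\ep-(1+\ep G)\,d\alpha$ is semibasic, and this has two consequences. First, $d\pi(X_\ep)$ annihilates the tangent space of the cosphere, so
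\begin{equation}\label{vel}
d\pi(X_\ep)=v .
\end{equation}
Second, the $X_\ep$-invariant volume form $\alpha\wedge\omega_\ep^{n-1}$ defines the probability measure
\begin{equation}\label{muep}
\mu_\ep=\frac{(1+\ep G)^{n-1}\,\mu}{\int(1+\ep G)^{n-1}\,d\mu}.
\end{equation}

Let $u_\ep$ be the function of (F3) for $X_\ep$. With a dot denoting $\partial_\ep$ at $\ep=0$, set
\[j_\ep=r_\ep\cdot(u_\ep\circ h_\ep),\qquad \kappa_f=\partial_\ep|_0\,j_\ep,\qquad Z=\dot h .\]
Since $\int_\ga j_\ep=\log J(\ga_\ep)$, the function $\kappa_f$ satisfies (\ref{periods}). The Jacobian of a closed orbit is a smooth function of any finite number of parameters. So the right-hand side of (\ref{periods}) is linear in $f$, and by (F1) $\kappa_f$ is linear in $f$ up to coboundaries.

The vector field $Z$ is continuous. Differentiating (\ref{conj}) in $\ep$ shows that $Z$ is differentiable along the flow and gives the first of the equations
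\begin{equation}\label{moser}
L_XZ=\dot X+\dot rX,\qquad i_{\dot X}\omega=-i_Xd\vartheta,\qquad \dot X\in V .
\end{equation}
The other two follow from $i_{X_\ep}\omega_\ep=0$ and (\ref{vel}).

\begin{Lemma}\label{tau}
The form $\tau_f=\vartheta+i_Z\omega$ is the only continuous $1$-form, differentiable along the flow, with $\tau_f(X)=f$ and $L_X\tau_f=df$. If $f>0$, then $\ker\tau_f$ is the sum of the strong stable and unstable bundles of $X/f$.
\end{Lemma}

\begin{proof}
Clearly $\tau_f(X)=f$, and by (\ref{moser}) we have $L_X\tau_f=df+i_Xd\vartheta+i_{\dot X}\omega=df$. A continuous 1-form invariant under an Anosov flow vanishes on the strong bundles. Applied to the difference of two solutions, this gives uniqueness. It also gives the last claim, because $L_{X/f}\tau_f=df/f+f\,d(1/f)=0$.
\end{proof}

\section{Proof of Theorem B}

\begin{Lemma}\label{response}
If $\bar G=0$, then
\[-\Cov(\kappa_f,f)=(n-1)\int_\Sigma G^2\,d\mu+\int_\Sigma\omega(Z,\dot X)\,d\mu .\]
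\end{Lemma}

\begin{proof}
Let $\nu_\ep$ be the $\phi$-invariant probability measure that corresponds to $\mu_\ep$ under the orbit equivalence $h_\ep$. Thus $(h_\ep^{-1})_*\mu_\ep$ is proportional to $r_\ep\nu_\ep$, and
\begin{equation}\label{two}
\int f\,d\mu_\ep\cdot\int r_\ep\,d\nu_\ep=\int r_\ep\,(f\circ h_\ep)\,d\nu_\ep .
\end{equation}
The measure $\mu_\ep$ is the equilibrium state of $-u_\ep$ for $\phi^\ep$, with zero pressure. By Abramov's formula, $\nu_\ep$ is therefore the equilibrium state of $-j_\ep$ for $\phi$.

We differentiate (\ref{two}) at $\ep=0$. By (\ref{mean}), applied to $\theta$ and to $G\theta$, we have $\bar f=0$ and $\int Gf\,d\mu=\int G^2\,d\mu$. Using (\ref{muep}) on the left and (F3) on the right, we obtain
\[(n-1)\int G^2\,d\mu=-\Cov(\kappa_f,f)+\int\big(\dot rf+df(Z)\big)\,d\mu .\]
Since $\vartheta$ is semibasic, (\ref{moser}) gives $\vartheta(L_XZ)=\dot rf$. It also gives $L_X\vartheta=df-i_{\dot X}\omega$. Hence
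\[X(\vartheta(Z))=\dot rf+df(Z)+\omega(Z,\dot X).\]
The left-hand side has zero mean, and the lemma follows.
\end{proof}

The last integral in Lemma \ref{response} is an index form of the kind used in \cite{PP2,DP1,DP2}. As in \cite{DP1,DP2}, its sign comes from (\ref{trans}). Write
\begin{equation}\label{split}
Z=Y+W,\qquad Y\in E^{0s},\quad W\in V .
\end{equation}
Since $V$ is smooth and $E^{0s}$ is invariant, both $Y$ and $W$ are continuous and have continuous Lie derivatives along $X$. Moreover $L_XY\in E^{0s}$.

\begin{Lemma}\label{index}
We have $\omega(Z,\dot X)=|W|^2+X(\omega(Y,W))$. If $W\equiv0$, then $i_Xd\vartheta=0$.
\end{Lemma}

\begin{proof}
Modulo $X$, the vertical field $\dot X$ equals $L_XY+L_XW$. Since $\omega$ vanishes on $V$ and on $E^{0s}$,
\begin{align*}
\omega(Z,\dot X)=\omega(Y,\dot X)=\omega(Y,L_XW)
&=X(\omega(Y,W))-\omega(L_XY,W)\\
&=X(\omega(Y,W))+\omega(L_XW,W).
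\end{align*}
Now apply (\ref{twist}). If $W\equiv0$, then $\dot X\in V\cap E^{0s}=0$, so $i_Xd\vartheta=0$ by (\ref{moser}).
\end{proof}

The two lemmas give the identity in Theorem B. If its right-hand side is zero, then $G=0$ and $i_X\pi^*d\theta=0$. This means that $d\theta(v,\cdot)=0$ for every unit vector $v$, so $d\theta=0$. Finally, a covariance vanishes whenever one of its arguments is a coboundary. \qed

\section{Proof of Theorem A}

The next lemma connects regularity with the cocycle. Obtaining a measurable transfer function from a weak differentiability hypothesis is in the spirit of \cite{HK}.

\begin{Lemma}\label{reg}
If the restriction of $\tau_f$ to some set of positive measure is Lipschitz, then $\kappa_f$ is a coboundary.
\end{Lemma}

\begin{proof}
Let $N$ be a smooth local transversal to $X$, and let $Z^N$ be the projection of $Z|_N$ to $TN$ along $X$. It is determined by $i_{Z^N}(\omega|_N)=(\tau_f-\vartheta)|_N$. By Fubini's theorem we can choose $N$ so that $Z^N$ is Lipschitz on a subset of $N$ of positive measure. Extend this restriction to a Lipschitz field. The theorems of Rademacher and Lebesgue then show that $Z^N$ is approximately differentiable at almost every point of the subset.

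Now let $N$ and $N'$ be any transversals through points $z$ and $z'=\phi_Tz$. Let $P_\ep:N\to N'$ be the Poincar\'e map of $X_\ep$ along this orbit segment. Let $H_\ep$ be $h_\ep|_N$ followed by the local projection to $N$ along $X_\ep$, and define $H'_\ep$ in the same way on $N'$. Then $P_\ep\circ H_\ep=H'_\ep\circ P_0$ near $z$. Differentiating in $\ep$ gives
\begin{equation}\label{poin}
\dot P+dP_0\,Z^N=Z^{N'}\circ P_0 .
\end{equation}
As $\dot P$ and $P_0$ are smooth, approximate differentiability of $Z^N$ at $z$ does not depend on $N$ and is invariant under the flow. By ergodicity it holds for almost every $z$.

Using finitely many flow boxes, choose a transversal with coordinates through each $z$, measurably in $z$. Let $B(z)$ be the approximate derivative of $Z^N$ at $z$ in these coordinates. Put $A_\ep=dP_\ep(H_\ep z)$, so that $\dot A=d\dot P+d^2P_0(Z^N,\cdot)$. The approximate derivative of (\ref{poin}) at $z$ then reads
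\begin{equation}\label{adot}
\dot A=B(z')A_0-A_0B(z).
\end{equation}

The local projection identifies $T_{h_\ep z}\Sigma/\re X_\ep$ with $T_{H_\ep z}N=\re^{2n-2}$. Let $e_\ep(z):\re^{n-1}\to\re^{2n-2}$ be the image of an orthonormal frame of $E^{0u}_\ep(h_\ep z)/\re X_\ep$. By (F2) we may take it $C^1$ in $\ep$ and measurable in $z$. There are matrices $Q_\ep$ such that
\[A_\ep\,e_\ep(z)=e_\ep(z')\,Q_\ep,\qquad \log|\det Q_\ep|=S_Tj_\ep(z).\]
Let $\ell(z)$ be the left inverse of $e_0(z)$ that vanishes on the stable subspace. It satisfies $\ell(z')A_0=Q_0\ell(z)$. Differentiate the relation defining $Q_\ep$, apply $\ell(z')$ and use (\ref{adot}). The result is
\[\dot Q=C(z')Q_0-Q_0C(z),\qquad\text{where } C=\ell\,(Be_0-\dot e).\]
Consequently, for almost every $z$ and all $T$,
\[S_T\kappa_f(z)=\tr(\dot QQ_0^{-1})=\tr C(\phi_Tz)-\tr C(z).\]
Since $\tr C$ is measurable, the lemma follows from (F1).
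\end{proof}

\begin{Lemma}\label{action}
In cases $(1)$ and $(2)$ of Theorem A, $\omega$ has a smooth primitive $\vartheta_0$ with $\vartheta_0(X)=a$. Moreover $\bar a>0$, $\tau_a=\vartheta_0$, and $\kappa_a$ is a coboundary.
\end{Lemma}

\begin{proof}
In case (1) take $\vartheta_0=\alpha-\pi^*\theta_0$. Then $\bar a=1$ by (\ref{mean}).

In case (2), the normal component $y$ of a Jacobi field satisfies
\[y''+(K-d\la(iv)+\la^2)\,y=0,\]
where $i$ is the rotation by $\pi/2$ \cite[Section 3]{DP1}. By (\ref{trans}), the stable solutions satisfy $y'=my$ for a continuous function $m$ on $\Sigma$. They decay, so $m\not\equiv0$. Integrating the Riccati equation $Xm+m^2+K-d\la(iv)+\la^2=0$, we find
\[\bar K+\bar\la^2\le\int(K+\la^2)\,d\mu<0 .\]
In particular $\bar K<0$, so the decomposition of $\Omega$ in the introduction exists, with $k=-\bar\la/\bar K$. Also $\bar a=1+\bar\la^2/\bar K>0$. The Levi-Civita connection form $\psi$ satisfies $d\psi=-\pi^*(K\Omega_a)$ and $\psi(X)=\la$. So we can take $\vartheta_0=\alpha-k\psi-\pi^*\theta_0$.

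In both cases $L_X\vartheta_0=da$. Hence $\tau_a=\vartheta_0$ by Lemma \ref{tau}, and Lemma \ref{reg} applies.
\end{proof}

\begin{proof}[Proof of items $(1)$ and $(2)$ and of the final assertions]
Apply Theorem B to $f=\bar a-a$. Here $\theta=\theta_0$, while $G=0$ in case (1) and $G=k(\la-\bar\la)$ in case (2). By Lemma \ref{action}, $\kappa_f$ is cohomologous to $\bar a\kappa$. Therefore
\begin{equation}\label{main}
\bar a\,\Cov(\kappa,a)=(n-1)\int_\Sigma G^2\,d\mu+\int_\Sigma|W|^2\,d\mu\ge0 .
\end{equation}

Suppose that $E^u\oplus E^s$ is Lipschitz on a set of positive measure. By Lemma \ref{tau} so is $\tau_1$, and by Lemma \ref{reg} $\kappa$ is a coboundary. If $\kappa$ is a coboundary, then $\Cov(\kappa,a)=0$.

If $\Cov(\kappa,a)=0$, then $G=0$ and $d\theta_0=0$ by Theorem B. In case (1) this says that $\Omega=0$. In case (2) we have $k\ne0$, so $\la$ is constant and $K=-\la/k$.

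Finally, in these rigid cases we may choose $\theta_0=0$. Then $a$ is a positive constant, and $E^u\oplus E^s=\ker\vartheta_0$ is smooth. This closes the circle of implications.
\end{proof}

To obtain (\ref{angle}), note that in case (1) we have $i_Z\omega=\tau_1-\tau_a-\pi^*\theta_0=\tau_1-\alpha$. Hence $\omega(W,\xi)=-\alpha(\xi)$ for $\xi\in E^s$. For a Riemannian metric, $W$ is identified with a vector $w\perp v$, and this relation says that $v+w$ is normal to $d\pi(E^s)$. Thus $|W|=\tan\delta$, and (\ref{angle}) is (\ref{main}).

\begin{proof}[Proof of item $(3)$]
If $\Omega=0$, then $E^u\oplus E^s=\ker\alpha$. Conversely, suppose that $\tau=\tau_1$ is $C^1$. We shall show that $\Omega$ is exact, so that item (1) applies. Passing to a double cover if necessary, we assume that $M$ is oriented.

The 2-form $d\tau$ is continuous and invariant, and $i_Xd\tau=0$. By hyperbolicity it vanishes on $E^u\times E^u$ and on $E^s\times E^s$. Define a continuous endomorphism $L$ of $E^u$ by
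\[d\tau(\xi,\eta)=\omega(L\xi,\eta),\qquad\xi\in E^u,\ \eta\in E^s ,\]
as in \cite{H,MP}. It commutes with $d\phi_t$, so its trace and determinant are constant. Put $c=\frac12\tr L$, $L_0=L-c$ and $\sigma=d\tau-c\,\omega$.

For $w\in V$ let $w^u$ and $w^s$ be its components in $E^u$ and $E^s$. By (\ref{trans}), both $w\mapsto w^u$ and $w\mapsto w^s$ are isomorphisms. The first one orients $E^u$ and identifies its restriction to any fibre with $TS^2$. In particular $E^u$ has no continuous line subbundle. It follows that $\det L_0\ge0$, for otherwise the eigenspaces of $L_0$ would be such subbundles.

Define a nondegenerate bilinear form on $E^u$ by $g(w_1^u,w_2^u)=\omega(w_1^u,w_2^s)$. It is symmetric because $\omega(w_1,w_2)=0$. It is definite, since an indefinite form would again produce a line subbundle. On vertical vectors,
\[\sigma(w_1,w_2)=g(L_0w_1^u,w_2^u)-g(L_0w_2^u,w_1^u).\]
Take $w_1^u,w_2^u$ to be a positive orthonormal basis for whichever of $\pm g$ is positive definite. In this basis write
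\[L_0=\begin{pmatrix}p&q\\ r&-p\end{pmatrix}.\]
Then $\sigma(w_1,w_2)=\pm(r-q)$, with the same sign at all points.

The quadratic form $\xi\mapsto\det(\xi,L_0\xi)$ has trace $r-q$ and determinant $\det L_0\ge0$. So wherever $L_0\ne0$ it is non-zero and semidefinite, and $r-q$ is non-zero with the same sign. This sign is constant along orbits, since $d\phi_t$ preserves the orientation of $E^u$ and commutes with $L_0$. By transitivity, the open invariant sets $\{r>q\}$ and $\{r<q\}$ cannot both be non-empty. On the other hand, $\sigma$ has zero integral over every fibre, because it agrees there with $d\tau$. Hence $r=q$ everywhere. This forces $L_0=0$, that is, $d\tau=c\,\omega$.

The form $\omega^2=d\alpha\wedge(d\alpha-2\pi^*\Omega)$ is exact, while $\int\tau\wedge\omega^2=\int\alpha\wedge\omega^2\ne0$. So $\tau$ is not closed and $c\ne0$. Thus $\omega$ is exact, and so is $\pi^*\Omega$. Since $\chi(M)=0$, the bundle $\Sigma$ has a section, and therefore $\Omega$ is exact.
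\end{proof}

\begin{proof}[Proof of the Corollary]
The energy level is the unit cosphere bundle of the Jacobi metric $F=\sqrt{2(E-U)}\,|\cdot|$. The Hamiltonian vector field on it is $X/G$, where $G=1/(2(E-U))$. If the sum of its strong bundles is Lipschitz on a set of positive measure, then $\kappa_G$ is a coboundary by Lemmas \ref{tau} and \ref{reg}. By Lemma \ref{action}, $\kappa_f$ is then a coboundary for
\[f=G-\bar Ga=(G-\bar G)+\bar G\,\theta_0(v).\]
Theorem B shows that $G$ is constant and that $\Omega=d\theta_0=0$. The converse is clear.
\end{proof}

\section{Proof of Theorem C}

The pairs $(F,\Omega)$ and $(cF,c\,\Omega)$ have the same trajectories and the same Jacobians. So the second assertion follows from the first by rescaling. For the first, write $F_2=\rho F_1$ and $\Omega_2=\Omega_1-d\theta$. A subscript $i$ will indicate the system to which an object belongs, and $\ell_i$ will denote length.

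By (\ref{trans}) and compactness, $\pi$ restricts to a covering map on each weak stable leaf. Hence a curve in $M$ has a unique lift $p(t)$ to a weak stable leaf of the first flow, once $p(0)$ is chosen. Define the {\it defect} of the curve $x(t)$ with this lift to be
\[\int\big\{F_1(x'(t))-p(t)(x'(t))\big\}\,dt\ge0 .\]
For a unit speed curve the defect is zero only if $x'(t)=v(p(t))$ for all $t$. In that case the lift is an orbit of $X_1$.

Let $\ga_1$ and $\ga_2$ be the projections of corresponding closed orbits, and let $C$ be a homotopy from $\ga_1$ to $\ga_2$. Lift $C$ to the weak stable leaf of the first orbit. Since $\omega_1$ vanishes on this leaf, Stokes' theorem shows that the defect of the resulting closed lift of $\ga_2$ is
\[\Delta_1=\ell_1(\ga_2)-\ell_1(\ga_1)-\int_C\Omega_1\ge0 .\]
Exchanging the two systems gives $\Delta_2=\ell_2(\ga_1)-\ell_2(\ga_2)+\int_C\Omega_2\ge0$. With $D=F_2-F_1+\theta$, we obtain
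\begin{equation}\label{defect}
0\le\Delta_1+\Delta_2=\int_{\ga_1}D-\int_{\ga_2}D .
\end{equation}

Multiply (\ref{defect}) by $(t-1)J^{-t}$, where $J$ is the common Jacobian of the two orbits. Sum over all pairs and let $t\downarrow1$. By (F4) and (\ref{mean}), the right-hand side tends to
\begin{equation}\label{limit}
\frac{\int(\rho-1)\,d\mu_1}{\int u_1\,d\mu_1}+\frac{\int(\rho^{-1}-1)\,d\mu_2}{\int u_2\,d\mu_2},
\end{equation}
which is therefore non-negative. Equality of the volumes means that $\int\rho^n\,d\mu_1=\int\rho^{-n}\,d\mu_2=1$. By Jensen's inequality, both terms of (\ref{limit}) are negative unless $\rho\equiv1$. So $F_1=F_2$, and the limit (\ref{limit}) is zero.

It remains to compare the magnetic forms. For $z\in\Sigma$, consider the projection of the $X_2$-orbit of $z$ on the time interval $[0,1]$. Let $b(z)$ be its least defect over all choices of $p(0)$. Lifts depend continuously on the curve and on $p(0)$, so $b$ is continuous and non-negative. Integrating over all unit time intervals of a closed orbit gives $\int_{\ga_2}b\le\Delta_1$. The weighted sums of $\Delta_1$ tend to zero, so (F4) yields $\int b\,d\mu_2=0$. Thus $b\equiv0$, and $X_1=X_2$. This means that $(\Omega_1-\Omega_2)(v,\cdot)=0$ for every $v$, and so $\Omega_1=\Omega_2$. \qed

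\begin{Remark}{\rm
For every Anosov magnetic flow, Theorem B shows that the pairs $(G,d\theta)$ for which $\kappa_f$ is a coboundary form a vector space of dimension at most one, because $\bar G$ determines such a pair. In cases (1) and (2) of Theorem A this space is spanned by the action density. When $n\ge3$ and $\Omega$ is not exact, $\omega$ has no primitive, and we have no explicit description of the space. This is why item (3) needs a separate argument and a stronger hypothesis.}
\end{Remark}

\end{document}
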